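# A short proof of Bel's theorem on p-adic Hurwitz zeta values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bel bounded from below the dimension of the space spanned by 1 and twisted sums of $p$-adic Hurwitz zeta values. The crux of his proof is the evaluation of a determinant of Padé approximants. We replace it by a count of the zeros of one rational function, obtained from a telescoping identity. The same identity produces the linear forms directly in $\mathbb C_p$, so no passage through complex zeta values is needed. The proof is self-contained, covers every case of the theorem, and gives a slightly better bound.

## 1. Introduction

### The theorem

Let $p$ be a prime. For $y\in\mathbb Q_p^\times$, write $y=\omega(y)\langle y\rangle$, where $\omega(y)$ is a power of $p$ times a root of unity and $\langle y\rangle\in1+2p\mathbb Z_p$. Let $B_m$ be the Bernoulli numbers, with $B_1=-1/2$. For $|y|_p>1$, the $p$-adic Hurwitz zeta function is

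$$\zeta_p(s,y)=\frac{\langle y\rangle^{1-s}}{s-1}\sum_{m\ge0}\binom{1-s}{m}B_m\,y^{-m}.\tag{1}$$

At $s=1$ we use the same symbol for the finite part:

$$\zeta_p(1,y):=\lim_{s\to1}\Big(\zeta_p(s,y)-\frac1{s-1}\Big)=-\log_p\langle y\rangle+\sum_{m\ge1}\frac{(-1)^mB_m}{m}\,y^{-m}.\tag{2}$$

Throughout, we fix:

- integers $A\ge2$ and $e\ge2$;
- a primitive $e$-th root of unity $\xi\in\mathbb C_p$;
- a rational number $x=a/b$, with $a,b\in\mathbb Z$, $b\ge1$ and $|x|_p\ge p$.

Put $x_j=(x+j)/e$. Let $\varepsilon=-1$ if $p=2$ and $|x|_2=2$, and let $\varepsilon=1$ otherwise. Bel's numbers are

$$\tilde T_p(s,x)=\sum_{j=0}^{e-1}\varepsilon^{j(s-1)}\xi^{-j}\zeta_p(s,x_j)\qquad(s=1,2,\dots).$$

For $s=1$ this agrees with his definition by a limit, because $\sum_j\xi^{-j}=0$. With $q$ running over primes, set

$$\kappa=\log b+\sum_{q\mid b}\frac{\log q}{q-1}+A+(A-1)\log2 .$$

**Theorem A** (Bel [3, Théorème 1]). *Let $v=\operatorname{lcm}(e,p-1)$ and let $\chi$ be a primitive $v$-th root of unity. The $\mathbb Q(\chi)$-vector space spanned by $1,\tilde T_p(1,x),\dots,\tilde T_p(A,x)$ has dimension at least*

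$$\frac{[\mathbb Q_p(\xi):\mathbb Q_p]}{\varphi(v)}\cdot\frac{A\log|x|_p}{\kappa}.$$

As in [3], we renormalise these numbers. Since $\omega(x_j)=\omega(x_0)\,\omega(1+j/x)=\varepsilon^j\omega(x_0)$, we have

$$\theta_s:=e^{-s}\sum_{j=0}^{e-1}\xi^{-j}\omega(x_j)^{1-s}\zeta_p(s,x_j)=e^{-s}\omega(x_0)^{1-s}\,\tilde T_p(s,x).\tag{3}$$

We shall prove the following statement.

**Theorem B.** *Let $K\subset\mathbb C_p$ be a number field containing $\xi$, and let $K_p$ be its closure. Then*

$$\dim_K(K+K\theta_1+\dots+K\theta_A)\ \ge\ \frac{[K_p:\mathbb Q_p]}{[K:\mathbb Q]}\cdot\frac{\rho}{\kappa},\qquad\text{where}\quad \rho=(A+1)\log|x|_p+\frac{A\log p}{p-1}.$$

Theorem A follows by taking $K=\mathbb Q(\chi)$. Indeed, $\omega(x_0)\in K^\times$, so the two spaces coincide by (3). Moreover $[K:\mathbb Q]=\varphi(v)$, $K_p\supseteq\mathbb Q_p(\xi)$ and $\rho>A\log|x|_p$.

### Previous work

Calegari [6] proved the irrationality of some $p$-adic zeta values. Beukers [5] gave elementary proofs and treated Hurwitz values at $s=2,3$. Bel proved Theorem A in [3], using Rivoal's Padé approximants to the Lerch function [10]; see also his journal article [4]. Hirose, Kawashima and Sato [7] generalised this work.

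Sprang [11] constructed linear forms by Volkenborn integration and obtained dimension bounds of order $\log A$ for a fixed argument. Kawashima and Poëls [8, 9] used Padé approximants of the second kind to obtain strong criteria for the full independence of related families. They prove non-vanishing by studying kernels of linear functionals, without evaluating a determinant. The main theorems of [8, 9, 11] do not contain Theorem A.

### What is new

The contribution of this paper is the proof. It removes the two main steps of Bel's argument.

1. **Independence of the linear forms.** Bel evaluates an $(A+1)\times(A+1)$ determinant of polynomials in two variables [3, §6]. This takes five lemmas on its degrees and its orders of vanishing. We use Lemma 2 instead: a vanishing linear form would give a rational function with too many zeros.

2. **Smallness of the linear forms.** Bel constructs Padé approximants to complex Lerch functions, then transfers their asymptotic expansions to $\mathbb C_p$ through five more lemmas [3, §§3, 7]. Here the linear forms come from the identity (6), and their size is read off a Taylor expansion (Lemma 3).

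The better numerator $\rho$ is a by-product, and I make no priority claim for it.

The other ideas are known, and everything needed is proved below. The rational functions are a variant of those in [10, 3]. Using the Volkenborn integral is Sprang's idea [11]. Identity (6) is the usual reduction in rational summation (cf. Abramov [1]). The factorisation in Lemma 4 and the treatment of the constant term adapt [2, 3]. Section 5 is Siegel's classical argument.

We quote only three classical arithmetic facts:

- the von Staudt–Clausen bound $|B_m|_p\le p$;
- Legendre's estimates $v_q(n!)\le\lfloor n/(q-1)\rfloor$ and $v_q(n!)=n/(q-1)+O(\log n)$;
- the prime number theorem, in the form $\log d_n\sim n$, where $d_n=\operatorname{lcm}(1,\dots,n)$.

We write $(y)_n=y(y+1)\cdots(y+n-1)$. The degree of a rational function is the degree of its numerator minus that of its denominator. Implied constants are independent of $n$.

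## 2. A p-adic summation

Let $\mathcal H$ be the space of power series $f=\sum f_mt^m$ over $\mathbb C_p$ with radius of convergence greater than 1. It contains every rational function whose poles lie in $-x+\mathbb Z$. The following functional plays the role of $\sum_{k\ge0}\xi^{-k}f(k)$.

**Lemma 1.** *There is a linear map $L:\mathcal H\to\mathbb C_p$ such that:*

- (a) $L\big(g(t)-\xi^{-1}g(t+1)\big)=g(0)$ *for all $g\in\mathcal H$;*
- (b) $L\big((t+x)^{-s}\big)=\theta_s$ *for all integers $s\ge1$;*
- (c) $|L(f)|_p\le C\max_m\,(m+1)|f_m|_p$, *where $C=p/|e|_p$.*

*Proof.* Put $\|f\|=\max_m|f_m|_p$. The space $\mathcal H$ is stable under taking primitives. It is also stable under affine substitutions with integer coefficients, and these do not increase $\|\cdot\|$.

Let $I(f)=\sum f_mB_m$ be the Volkenborn integral. Then

$$|I(f)|_p\le p\|f\|,\qquad I\big(f(t+1)-f(t)\big)=f'(0).$$

For $f=t^m$ the second formula is the recurrence defining the Bernoulli numbers, and the general case follows by continuity. Given a primitive $\hat f$ of $f$, define

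$$L(f)=-\frac1e\sum_{j=0}^{e-1}\xi^{-j}\,I\big(\hat f(j+et)\big).$$

This does not depend on the primitive, since $\sum_j\xi^{-j}=0$.

(a) The sum telescopes to $\frac1e I\big(\hat g(et+e)-\hat g(et)\big)=g(0)$.

(b) For $s\ge2$, take $\hat f=(t+x)^{1-s}/(1-s)$. For $s=1$, take $\hat f=\log_p((t+x)/e)$, with the Iwasawa logarithm. Then $\hat f(j+et)$ equals, respectively,

$$\frac{(ex_j)^{1-s}}{1-s}\,(1+t/x_j)^{1-s}\qquad\text{or}\qquad\log_p\langle x_j\rangle+\log_p(1+t/x_j).$$

Expand in powers of $t$ and compare with (1) or (2). In both cases

$$I\big(\hat f(j+et)\big)=-e^{1-s}\omega(x_j)^{1-s}\zeta_p(s,x_j),$$

and (3) gives the claim.

(c) Take $\hat f=\sum f_mt^{m+1}/(m+1)$ and use $|1/(m+1)|_p\le m+1$. ∎

## 3. The linear forms and their independence

From now on $u$ stands for $t+x$. For $n\ge1$, put

$$R_i(t)=n!^{A-1}\,\frac{u^i\,(t+1)_n}{(u)_{n+1}^A}\qquad(0\le i\le A).$$

Let $W$ be the $K$-span of these functions. It has dimension $A+1$, and every $R\in W$ satisfies

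$$R(-1)=\dots=R(-n)=0,\qquad \deg R\le n-An<0.\tag{4}$$

In particular $R=P_0+\dots+P_n$, where $P_j(t)$ is the principal part of $R$ at $u=-j$. Define $g\in K(t)$ and $c_0,\dots,c_A\in K$, all depending linearly on $R$, by

$$g(t)=-\sum_{1\le k\le j\le n}\xi^kP_j(t-k),\qquad c_0=g(0),\qquad \sum_{s=1}^A\frac{c_s}{u^s}=\sum_{j=0}^n\xi^jP_j(t-j).\tag{5}$$

Telescoping in $k$ gives $g(t)-\xi^{-1}g(t+1)=\sum_j\big(P_j(t)-\xi^jP_j(t-j)\big)$. In other words,

$$R(t)=g(t)-\xi^{-1}g(t+1)+\sum_{s=1}^A\frac{c_s}{u^s}.\tag{6}$$

By Lemma 1(a) and (b),

$$L(R)=c_0+c_1\theta_1+\dots+c_A\theta_A.\tag{7}$$

The next lemma replaces Bel's determinant.

**Lemma 2.** *The map $R\mapsto(c_0,\dots,c_A)$ is an isomorphism $W\to K^{A+1}$.*

*Proof.* Suppose that $R\neq0$ and that all $c_s$ vanish. Then $R(t)=g(t)-\xi^{-1}g(t+1)$, with $g\ne0$ and $g(0)=0$. Putting $t=-1,\dots,-n$ in turn gives

$$g(0)=g(-1)=\dots=g(-n)=0.$$

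By (5), $(u)_n^A\,g$ is a polynomial. It has these $n+1$ zeros, so $\deg g\ge n+1-An$. But $\deg R=\deg g$, because $\xi\ne1$. This contradicts (4). So the map is injective, and hence bijective. ∎

## 4. Two estimates

**Lemma 3.** *For $0\le i\le A$, we have $|L(R_i)|_p\le C(n+1)\,|n!|_p^{A-1}\,|x|_p^{-An}$.*

*Proof.* Since $1/x\in p\mathbb Z_p$, each factor $(u+j)/x=1+(t+j)/x$ is a unit of the ring $\mathbb Z_p[[pt]]$. Hence

$$R_i=n!^{A-1}x^{-An}\,(t+1)_n\,H(t)\qquad\text{with } H\in\mathbb Z_p[[pt]].$$

The coefficient of $t^m$ in $(t+1)_nH(t)$ has $p$-adic absolute value at most $\min(1,p^{n-m})\le(n+1)/(m+1)$. Now apply Lemma 1(c). ∎

Put

$$\mu_n=b^n\prod_{q\mid b}q^{\lfloor n/(q-1)\rfloor},\qquad D_n=d_n^A\mu_n.$$

**Lemma 4.** *For $R=R_i$ and $0\le s\le A$, the number $D_nc_s$ lies in $\mathbb Z[\xi]$. Its image under any complex embedding has modulus at most $\exp(\kappa n+o(n))$.*

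*Proof.* Write $\operatorname{Res}_j$ for the residue at $u=-j$. The function $P_j(t)/(t+k)$ has degree at most $-2$, so its residues sum to zero. Thus $-P_j(-k)=\operatorname{Res}_j\big(R/(t+k)\big)$, and (5) becomes

$$c_0=\sum_{1\le k\le j\le n}\xi^k\operatorname{Res}_j\frac{R}{t+k},\qquad c_s=\sum_{j=0}^n\xi^j\operatorname{Res}_j\big((u+j)^{s-1}R\big)\quad(s\ge1).$$

We have $D_n2^{(A-1)n}=\exp(\kappa n+o(n))$. It therefore suffices to show that each of these residues lies in $D_n^{-1}\mathbb Z$ and has modulus at most $2^{(A-1)n}(n+1)^{O(1)}$.

For $0\le k\le n$, let $N_k(t)=\frac1{n!}\prod_{1\le r\le n,\ r\ne k}(t+r)$. Each residue has the form $\operatorname{Res}_j(hFG^{A-1})$, where $h$ is $u^i$ or $u^i(u+j)^{s-1}$, and

$$G=\frac{n!}{(u)_{n+1}}=\sum_{m=0}^n\frac{(-1)^m\binom nm}{u+m},\qquad F=N_kG=\sum_{m=0}^n\frac{\beta_m}{u+m}.\tag{8}$$

Here $\beta_m=(-1)^m\binom nmN_k(-x-m)$, and we take $k=0$ when $s\ge1$.

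*Size.* Fix an integer $M\ge\max(1,|x|)$. From $|r-m-x|\le|r-m|+M$ we get

$$|\beta_m|\le\frac{(m+M)!\,(n-m+M)!}{m!\,(n-m)!}\le(n+M)^{2M}.$$

On the complex circle $|u+j|=\frac12$, (8) gives $|G|\le2^{n+1}$ and $|F|\le2(n+1)(n+M)^{2M}$. Also $|h|\le(n+1)^A$ there. Cauchy's estimate gives the required bound.

*Denominators.* We first check, one prime $q$ at a time, that $d_n\mu_nN_k(y)\in\mathbb Z$ for all $y\in b^{-1}\mathbb Z$.

- If $q\mid b$, use $b^n\,n!\,N_k(y)\in\mathbb Z$ and $v_q(n!)\le\lfloor n/(q-1)\rfloor$.
- If $q\nmid b$, then $y\in\mathbb Z_q$. Binomial polynomials map $\mathbb Z_q$ to itself, so $N_0(y)\in\mathbb Z_q$. For $k\ge1$, the same fact shows that $N_k(y)$ is a $\mathbb Z_q$-multiple of
$$\frac{(k-1)!\,(n-k)!}{n!}=\int_0^1z^{k-1}(1-z)^{n-k}\,dz\ \in\ d_n^{-1}\mathbb Z.$$

Hence $d_n\mu_n\beta_m\in\mathbb Z$.

Now substitute $u=-j+d_nw$. For $m=j$, the function $d_n/(u+m)$ becomes $1/w$. For $m\ne j$ it becomes $\nu/(1+\nu w)$, where $\nu=d_n/(m-j)\in\mathbb Z$. By (8), both $d_nG$ and $d_n^2\mu_nF$ are therefore Laurent series in $w$ with integer coefficients, and so is $h$. Since $du=d_n\,dw$,

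$$D_n\operatorname{Res}_j(hFG^{A-1})=\operatorname{Res}_{w=0}\Big(h\cdot d_n^2\mu_nF\cdot(d_nG)^{A-1}\Big)\in\mathbb Z.\qquad∎$$

## 5. Proof of Theorem B

Let $V=K+K\theta_1+\dots+K\theta_A$ and $\tau=\dim_KV$. Fix a basis $\eta_1,\dots,\eta_\tau$ of $V$, scaled so that $1,\theta_1,\dots,\theta_A$ have coordinates in the ring of integers $\mathcal O_K$.

For each $n$, put $\Lambda_i=D_nL(R_i)$ for $0\le i\le A$. Since $|D_n|_p\le|x|_p^{-n}p^{-\lfloor n/(p-1)\rfloor}$, Lemma 3 and Legendre's estimate give

$$|\Lambda_i|_p\le\exp(-\rho n+o(n)).$$

By (7) and Lemma 2, the $\Lambda_i$ span $V$. Choose $\tau$ of them that form a basis, and let $\Delta\ne0$ be the determinant of their coordinates in $\eta_1,\dots,\eta_\tau$.

By Lemma 4, $\Delta\in\mathcal O_K$, and its complex embeddings have modulus at most $\exp(\tau\kappa n+o(n))$. By Cramer's rule, $\Delta\eta_1$ is an $\mathcal O_K$-linear combination of the $\Lambda_i$. Hence $|\Delta|_p\le\exp(-\rho n+o(n))$.

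The norm $\mathcal N$ of $\Delta$ from $K$ to $\mathbb Q$ is a nonzero integer. Among the embeddings $K\to\mathbb C_p$, there are $[K_p:\mathbb Q_p]$ that preserve $|\cdot|_p$. The others send $\Delta$ to an element of absolute value at most 1. Therefore

$$1\le|\mathcal N|\,|\mathcal N|_p\le\exp\Big(\big([K:\mathbb Q]\,\tau\kappa-[K_p:\mathbb Q_p]\,\rho\big)n+o(n)\Big).$$

Letting $n\to\infty$ gives $[K:\mathbb Q]\,\tau\kappa\ge[K_p:\mathbb Q_p]\,\rho$. This proves Theorem B, and with it Theorem A. ∎

## 6. Bel's second theorem

Théorème 2 of [3] says that, for $p$ beyond an explicit bound, at least $A-1$ of the $A$ differences below are irrational. Theorem B gives this in a stronger form.

**Corollary.** *Let $A\ge2$ and suppose that $\log p>A^2+A(A-1)\log2$. Then $1$ and the numbers*

$$\zeta_p\Big(s,\frac1p\Big)-\zeta_p\Big(s,\frac{p+2}{2p}\Big)\qquad(1\le s\le A)$$

*are linearly independent over $\mathbb Q$.*

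*Proof.* The prime $p$ is odd. Take $x=2/p$, $e=2$ and $K=\mathbb Q$. Then $\omega(x_0)=1/p$, so by (3) these numbers are nonzero rational multiples of the $\theta_s$. Moreover

$$\rho-A\kappa=\log p-A^2-A(A-1)\log2>0.$$

By Theorem B the dimension exceeds $A$, so it equals $A+1$. ∎
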